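\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\title{Gridlock, Riders, and a Markov Folk Theorem in Bargaining}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} Players with randomly changing preferences bargain over a law that stays in force until it is replaced. There are no transfers and laws cannot depend on the state or the date, but a law may carry wasteful riders. We prove a folk theorem in Markov perfect equilibrium for persistent shocks and patient players. Under unanimity, any feasible payoff that each player strictly prefers to his best constant policy can be approximated from every status quo. Up to its boundary, this condition is also necessary. Under non-oligarchic voting rules, the condition applies only to veto players. In a standard example, every Markov equilibrium without riders is completely gridlocked, whereas riders of vanishing expected cost deliver the first best.

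\section{Introduction}\label{sec1}

Tax codes, entitlements and treaties remain in force until the parties agree to change them. Each agreement is therefore the threat point of the next negotiation, and a party may block a reform that it likes today for fear of being unable to reverse it tomorrow. Pei (2025) asks whether efficiency survives this force when players condition only on the status quo and cannot threaten each other with inefficient continuation play. He shows that it does when two players divide a constant surplus by making costly commitments.

The force matters most when circumstances change, since efficiency then requires players to give up favorable laws again and again. For that case the central results are negative: Markov equilibria display inertia, and patient players can end up in complete gridlock (Dziuda and Loeper 2016). Efficiency has been restored by weakening the persistence of laws, through sunset clauses or state-contingent provisions (Bowen, Chen, Eraslan and Z\'apal 2017).

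We show that free disposal is enough. We study the standard random-proposer game with any number of players, any compact policy space and any continuous preferences. A law consists of a policy and a \emph{rider}. The rider imposes a cost on some players for as long as the law is in force, and benefits no one. We consider the limit in which offers are frequent relative to shocks, and shocks are frequent relative to discounting.

Theorem \ref{T1} concerns unanimity. A player can freeze any status quo forever, so a payoff that is obtained from every status quo must give him at least the value of his best constant policy. Under the usual interiority condition, this and feasibility are the only restrictions. Theorem \ref{T2} extends the result to non-oligarchic voting rules, including majority rule, supermajority rules and legislatures facing a veto. The equilibria are exact. When the target payoff is efficient, continuation values are nearly efficient at every state, on and off the path, and the expected cost of riders vanishes.

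The effect can be large. Suppose a program is worth $\theta+\beta$ to one party and $\theta-\beta$ to the other, where $\theta$ is uniform on $[-1,1]$. Without riders, if $\beta>1/4$, patient players never change the policy in any Markov equilibrium. With riders, Markov equilibria approximate the first best whenever $\beta<1/2$. When $\beta>1/2$, no Nash equilibrium does so, however it depends on history.

The construction turns the status quo into a ledger of favors. The exact size of the rider records a balance, and a player who gives up a policy he likes is repaid by a change in that balance. Three things make this harder than writing the history into the state. First, a veto leaves no trace in the status quo, and a proposer may offer any balance he likes, so neither can be punished. Second, the ledger is bounded, and incentives must be provided at its boundary. Third, every law needs an equilibrium continuation, including the laws without riders, and these must not tempt the players to leave the ledger.

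\paragraph{Related Literature:} Bargaining with an endogenous status quo goes back to Epple and Riordan (1987), Baron (1996) and Kalandrakis (2004). With constant preferences, Bowen and Zahran (2012), Richter (2014) and Pei (2025) sustain compromise in Markov equilibrium. The broadest multiplicity results are those of Anesi and Seidmann (2015) and Anesi and Duggan (2018), again with constant preferences. They rest on the threat of exclusion from the next coalition, a device that we borrow in the proof of Theorem \ref{T2}. That threat does not exist under unanimity, where Anesi and Seidmann find that their multiplicity disappears.

With changing preferences, Riboni and Ruge-Murcia (2008) and Dziuda and Loeper (2016) establish inefficiency, and our Proposition \ref{P1} is an instance of the latter's gridlock phenomenon. Duggan and Kalandrakis (2012) prove existence by adding noise to the status quo, which we do not do. The closest paper is Austen-Smith, Dziuda, Harstad and Loeper (2019). They show that an inefficient instrument is easier to repeal than an efficient one, and that players can gain from its availability. Our results identify how large the gain from waste can be, and show that in the limit it comes at no cost.

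Several ingredients of the proof have precedents. That a discrete set of agreements removes the proposer's advantage when offers are frequent is due to van Damme, Selten and Winter (1990). Keeping continuation values inside a ball follows Fudenberg, Levine and Maskin (1994). Balances that stand in for history appear in Kocherlakota (1998) and M\"obius (2001), and Barlo, Carmona and Sabourian (2009) encode history in rich actions. The folk theorems for stochastic games of Dutta (1995) and H\"orner, Sugaya, Takahashi and Vieille (2011) use history-dependent strategies and do not imply our results.

\section{Model}\label{sec2}

The players are $N=\{1,\dots,n\}$ with $n\ge2$. They interact in periods $t=0,1,\dots$ and have a common discount factor $\delta\in(0,1)$. The set of \emph{policies} $A$ and the set of \emph{shocks} $\Theta$ are compact metric spaces; $A$ may be finite. Utilities are given by a continuous function $u:A\times\Theta\to[0,1]^n$. A \emph{law} is a pair $x=(a,b)\in X\equiv A\times[0,B]^n$, where $b$ is the \emph{rider}. It yields the stage payoff vector $u(a,\theta)-b$. Players maximize discounted average payoffs.

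The shock is public. It is initially drawn from an atomless distribution $\pi$. After each period it is redrawn from $\pi$ with probability $\rho\in(0,1)$, and otherwise stays the same. For a function $f$ on $\Theta$ we write $\E f=\int f\,d\pi$.

Each period begins with a status quo $x\in X$. Player $j$ is recognized with probability $p_j>0$ and proposes a law, possibly $x$ itself. Everyone then votes. If the players in favor form a winning coalition, the proposal is enacted; otherwise $x$ is enacted. The enacted law is the next status quo. We assume that $N$ is winning, that supersets of winning coalitions are winning, and that no single player is winning. Let $Z$ be the set of \emph{veto players}, who belong to every winning coalition. The rule is \emph{unanimity} if $Z=N$, and \emph{non-oligarchic} if $Z$ is not winning. These two cases cover every rule under which each player's vote sometimes matters.

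A Markov strategy is a measurable, possibly mixed, rule under which proposals depend only on $(x,\theta)$, and votes depend only on $(x,\theta)$ and the proposal. Given a Markov profile, let $V(x,\theta)\in\R^n$ be the value at the start of a period. The value of enacting $x=(a,b)$ is
\begin{equation}\label{U}
U(x,\theta)=(1-\delta)\big(u(a,\theta)-b\big)+\delta(1-\rho)V(x,\theta)+\delta\rho\,\E V(x,\cdot).
\end{equation}
A \emph{Markov perfect equilibrium} (MPE) is a subgame perfect equilibrium in Markov strategies in which players vote as if pivotal. That is, player $i$ supports $x'$ against $x$ if $U_i(x',\theta)>U_i(x,\theta)$, and opposes it if $U_i(x',\theta)<U_i(x,\theta)$.

Two parameters will appear throughout:
\[
d\equiv\delta(1-\rho),\qquad r\equiv\frac{1-\delta}{\delta\rho}.
\]
The first is the effective discount factor while a shock lasts, and the second is the discount rate per shock. They satisfy $1-d=\delta\rho(1+r)$, so $d\to1$ as $(\rho,r)\to(0,0)$.

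For vectors, $\ge$ and $\gg$ denote weak and strict inequality in every coordinate. We write $|\cdot|$ for the Euclidean norm, $y^+$ for the coordinatewise positive part, $\one$ for the vector of ones and $\e_k$ for the $k$th unit vector.

\paragraph{Benchmark:} In the \emph{binary example}, two players decide by unanimity, $A=\{0,1\}$, and $\pi$ is uniform on $[-1,1]$. Utilities are $u_1=a(\theta+\beta)$ and $u_2=a(\theta-\beta)$ with $\beta>0$. (In examples we omit the affine rescaling of $u$ into $[0,1]^n$.) The sum of payoffs is maximized by choosing $a=1$ exactly when $\theta>0$.

\begin{Proposition}\label{P1}
In the binary example, suppose that $B=0$ and $\beta>(1+r)/4$. Then in every MPE, the initial policy is almost surely never changed.
\end{Proposition}

The proof is in Appendix \ref{appB}. The result holds however frequent the offers are. It applies even when the players agree on the better policy almost three quarters of the time.

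\section{Analysis}\label{sec3}

Let $\bar u(a)\equiv\E u(a,\cdot)$. For a measurable \emph{policy rule} $\sigma:\Theta\to A$, let $\bar u(\sigma)\equiv\E u(\sigma(\cdot),\cdot)$. Since $\pi$ is atomless, the set $\mathcal F$ of all vectors $\bar u(\sigma)$ is compact and convex (Aumann 1965). Let $\underline v_i\equiv\max_{a\in A}\bar u_i(a)$ be the value of player $i$'s best constant policy, and define
\[
\mathcal V\equiv\{v\in\R^n:\ v\le\bar u(\sigma)\text{ for some }\sigma,\text{ and }v_i\ge\underline v_i\text{ for all }i\in Z\}.
\]
Let $\mathcal V^\circ$ be the same set with all inequalities strict. If $\mathcal V^\circ$ is nonempty, its closure is $\mathcal V$.

We call $v\in\R^n$ \emph{attainable} if, for every $\varepsilon>0$ and all sufficiently small $\rho$ and $r$, there is an MPE with
\[
|V(x,\theta)-v|<\varepsilon\quad\text{for every }(x,\theta)\in X\times\Theta.
\]
No restriction is placed on the relative size of $\rho$ and $r$.

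The attainable set is closed. It is also contained in $\mathcal V$. Indeed, the shock has distribution $\pi$ in every period, so $\E V(x,\cdot)$ lies below a point of $\mathcal F$. And at status quo $(a,0)$, a veto player $i$ secures $\bar u_i(a)$ by rejecting everything. Our main result is the converse.

\begin{Theorem}\label{T1}
Suppose that the voting rule is unanimity and $B\ge10n$. Then every $v\in\mathcal V^\circ$ is attainable. Hence, if $\mathcal V^\circ\neq\emptyset$, the set of attainable payoffs is exactly $\mathcal V$.
\end{Theorem}

\begin{Theorem}\label{T2}
Suppose that the voting rule is non-oligarchic. For every $v\in\mathcal V^\circ$, there is $B^*$ such that $v$ is attainable whenever $B\ge B^*$.
\end{Theorem}

Theorem \ref{T1} is proved in Section \ref{sub31} and Theorem \ref{T2} in Appendix \ref{appA}. For $v\in\mathcal V^\circ$, both proofs give an approximation error of order $r$.

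If $v$ is Pareto efficient in $\mathcal F$, the expected discounted rider vanishes in the limit, because the equilibrium payoff plus that rider belongs to $\mathcal F$. All continuation values are then close to the Pareto frontier, which is the part of Pei's asymptotic renegotiation proofness that concerns continuation values. We do not obtain the part that concerns stage payoffs, since some rarely enacted laws carry large riders.

One might hope to relax the constraint $v_i\ge\underline v_i$ by starting from a favorable status quo, or by dropping the Markov restriction. Neither helps if the efficient rule passes through each player's best constant policy.

\begin{Proposition}\label{P2}
Suppose that the rule is unanimity and $B\ge10n$. Suppose that $\sum_iu_i(\cdot,\theta)$ almost surely has a unique maximizer $\sigma^*(\theta)$, and that the support of the distribution of $\sigma^*(\theta)$ contains a maximizer of each $\bar u_i$. Let $v^*\equiv\bar u(\sigma^*)$.
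\begin{enumerate}
\item If $v^*\gg\underline v$, then $v^*$ is attainable.
\item If $v^*_i<\underline v_i$ for some $i$, then there is $\varepsilon>0$ such that, when $r<\varepsilon$, total expected payoffs are below $\sum_jv_j^*-\varepsilon$ in every Nash equilibrium from every initial status quo.
\end{enumerate}
\end{Proposition}

The proof is in Appendix \ref{appB}. In the binary example, $v^*=(\frac14+\frac\beta2,\frac14-\frac\beta2)$ and $\underline v=(\beta,0)$, which gives the threshold $\beta=1/2$. For a spatial example, let $A=\Theta=[-1,1]$ and let the two utilities be $-(a-\theta\pm\beta)^2$ with $\beta\in(0,1)$. Suppose $\pi$ has full support and mean zero. Then $v_i^*=-\beta^2$ and $\underline v_i=-\mathrm{Var}(\theta)$. The first best is attainable if the standard deviation of the shock exceeds the bias, and is out of reach of all Nash equilibria if it is below the bias.

The theorems do not describe equilibria whose limit payoffs depend on the initial status quo, and they are silent when $\mathcal V^\circ$ is empty. The proofs use both the persistence of the shock and the independence of successive draws.

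\subsection{Proof of Theorem 1}\label{sub31}

Fix $v\in\mathcal V^\circ$. Since $u$ is uniformly continuous, there are a finite set $A_0\subset A$, a rule $\sigma:\Theta\to A_0$ and $\iota\in(0,1/3)$ such that
\begin{equation}\label{slack}
\bar u(\sigma)\ge v+3\iota\one\qquad\text{and}\qquad v_i\ge\underline v_i+\iota\ \text{ for all }i\in Z.
\end{equation}
We will use the following standard consequence of Lyapunov's convexity theorem, obtained by repeated halving.
\begin{itemize}
\item[(L)] Given finitely many bounded measurable functions $f$ on $\Theta$, there is a uniformly distributed $\varphi:\Theta\to[0,1]$ such that $\int_{\{\varphi\in I\}}f\,d\pi=\mathrm{length}(I)\,\E f$ for each of them and every interval $I\subset[0,1]$.
\end{itemize}
In particular, if a class of bounded functions is closed under pasting along measurable sets, then its set of means is convex.

Lemma \ref{L1} reduces the game to a family of games without shocks, and Lemma \ref{L2} solves those games. Lemmas \ref{L3} and \ref{L4} build the ledger. Lemmas \ref{L1} and \ref{L3} do not use unanimity.

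Given a bounded measurable $w:X\to\R^n$, the \emph{auxiliary game} $G_\theta$ has the same protocol as the original game, no shocks, and discount factor $d$. Its stage payoff from the law $x=(a,b)$ is
\[
m(x,\theta)\equiv u(a,\theta)+w(x).
\]
We think of $w(x)$ as the balance recorded by $x$.

\begin{Lemma}\label{L1}
Suppose that each $G_\theta$ has an MPE with values $Y(x,\theta)$, that these strategies are jointly measurable in all their arguments including $\theta$, and that
\begin{equation}\label{PK}
\E Y(x,\cdot)=v+(1+r)\big(w(x)+b\big)\quad\text{for every }x=(a,b)\in X.
\end{equation}
Then the same strategies form an MPE of the original game, with $V=(v+rY)/(1+r)$.
\end{Lemma}

\begin{proof}
Let $W\equiv(1-d)m+dY$ be the value of enacting a law in $G_\theta$. Set $V\equiv(v+rY)/(1+r)$ and $U\equiv(v+rW)/(1+r)$. Then $V$ is the expectation of $U$ at the enacted law. By (\ref{PK}), $\E V(x,\cdot)=v+r(w(x)+b)$. Since $\delta\rho=\frac{1-d}{1+r}$ and $1-\delta=\frac{r(1-d)}{1+r}$, the right side of (\ref{U}) equals
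\[
\frac{1-d}{1+r}\big(v+r\,m(x,\theta)\big)+dV(x,\theta)=U(x,\theta).
\]
These recursive equations have a unique bounded solution, so $U$ and $V$ are the true values. As $U$ is a positive affine transformation of $W$, the incentives to propose and vote are those of $G_\theta$. The one-shot deviation principle completes the proof.
\end{proof}

Next consider unanimity bargaining over a finite set $K\subset\R^n$ in which no point is weakly above another. Let the status quo have stage payoff $m$, where $m\le z$ for some $z\in K$. A \emph{local solution at $(m,K)$} consists of a vector $Y$ in the convex hull of $K\cup\{m\}$, acceptance probabilities $q_i(z)$ for $z\in K$, and a lottery over $K\cup\{\text{pass}\}$ for each proposer. With $W\equiv(1-d)m+dY$, we require the following:
\begin{itemize}
\item $q_i(z)=1$ if $z_i>W_i$, and $q_i(z)=0$ if $z_i<W_i$.
\item Proposer $j$ maximizes $(z_j-W_j)\prod_iq_i(z)$, where passing gives $0$.
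\item $Y$ is the expected outcome, which is $z$ if $z$ is accepted and $W$ if nothing is accepted.
\end{itemize}
Let $\mu(K)$ be the minimum of $\max_i(z_i-z_i')$ over ordered pairs of distinct $z,z'\in K$. It is strictly positive, and is $+\infty$ if $K$ is a singleton.

\begin{Lemma}\label{L2}
Local solutions exist and can be selected measurably in $(m,K)$. Moreover:
\begin{enumerate}
\item In every local solution, $W\le z$ for some $z\in K$. If $m\in K$, then $W=Y=m$.
\item If $z\in K$, $z\ge m$ and $(1-d)\max_i(z_i-m_i)<\mu(K)$, there is a local solution with $Y=z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The three requirements define an upper hemicontinuous correspondence, with nonempty convex values, from a compact convex set to itself. Kakutani's theorem gives a solution. For each cardinality of $K$, the solution correspondence has a closed graph and is locally bounded, so it has a Borel selection.

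A point that is accepted with positive probability satisfies $z\ge W$. Thus $Y\ge W$, and hence $W\ge m$. If nothing is accepted, then $Y=W=m$. In either case $m\le W\le z$ for some $z\in K$. If $m\in K$, this forces $z=m$, which gives part 1.

For part 2, let everyone propose and accept $z$, so that $W=z-(1-d)(z-m)\le z$. Any other $z'\in K$ has $z'_i\le z_i-\mu(K)<W_i$ for some $i$, and is rejected.
\end{proof}

Part 2 says that, when offers are frequent, any undominated Pareto improvement on the status quo can be sustained, whoever proposes. The next lemma finds Pareto improvements that pull a large balance toward the origin. Let $D\equiv n/\iota+\sqrt n$, and let the subscript $Z$ denote the veto players' coordinates.

\begin{Lemma}\label{L3}
Let $Z\ne\emptyset$, $a\in A_0$, and $y\in\R^Z_+$ with $|y|\ge D^2/\iota$. There are measurable $a':\Theta\to A_0$ and $h:\Theta\to\R^Z$ with $|h|\le D$ that have the following properties.
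\begin{enumerate}
\item The gain $g(\theta)\equiv u_Z(a'(\theta),\theta)+h(\theta)-u_Z(a,\theta)$ satisfies $0\le g\le D\one$ and $\E g=v_Z-\bar u_Z(a)+\iota\one$. With positive probability, $g\ge\iota\one$.
\item On a set of probability at least $\iota/\sqrt n$, we have $|y+h|\le|y|-\iota/2$. Off that set, $a'=a$ and $h=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\lambda\equiv y/|y|$, so that $\lambda\cdot\one\ge1$. Let $\bar g\equiv v_Z-\bar u_Z(a)+\iota\one$, whose coordinates lie in $[\iota,1]$. Define
\[
\chi(\theta)\equiv\max_{a''\in A_0}\lambda\cdot\big(u_Z(a'',\theta)-u_Z(a,\theta)\big)\in[0,\sqrt n],\qquad\psi\equiv(\chi-\iota)^+.
\]
By (\ref{slack}), $\E\chi\ge\lambda\cdot\bar g+2\iota$. Hence $\E\psi\ge\lambda\cdot\bar g+\iota$, and $\psi>0$ with probability at least $\iota/\sqrt n$.

Set $g\equiv\bar g\,\psi/\E\psi$. This satisfies part 1, and also $|g|\le n/\iota$ and $\lambda\cdot g\le\psi$. Where $\psi=0$, set $a'=a$ and $h=0$. Where $\psi>0$, let $a'$ attain the maximum in $\chi$, and set $h\equiv g+u_Z(a,\theta)-u_Z(a',\theta)$. There $|h|\le D$ and $\lambda\cdot h\le\psi-\chi=-\iota$, so
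\[
|y+h|^2\le|y|^2-2\iota|y|+D^2\le|y|^2-\iota|y|\le(|y|-\iota/2)^2.\qedhere
\]
\end{proof}

We will choose balances first and riders afterwards. A \emph{label} is a pair $s=(a_s,w_s)\in A\times\R^n$, and its \emph{point} at $\theta$ is $m_s(\theta)\equiv u(a_s,\theta)+w_s$. Given a finite set $S$ of labels, let $K(\theta)$ be the set of Pareto maximal elements of $\{m_s(\theta):s\in S\}$. A \emph{target rule} for $s$ is a measurable function $z$ with $z(\theta)\in K(\theta)$ and $z(\theta)\ge m_s(\theta)$ for all $\theta$. Define
\[
\mathcal B(s)\equiv\{\E z-v-w_s:\ z\text{ is a target rule for }s\}.
\]
This set is convex by (L). Its elements are the riders that satisfy (\ref{PK}) when $r=0$ and $Y=z$.

\begin{Lemma}\label{L4}
For every $a^*\in A$, there is a finite set $S$ of labels such that:
\begin{enumerate}
\item For every $s\in S$, the set $\mathcal B(s)\cap(0,B)^n$ is infinite.
\item Some $s^*\in S$ has policy $a^*$ and has $0$ in the interior of $\mathcal B(s^*)$.
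\end{enumerate}
\end{Lemma}

We call $s^*$ an \emph{anchor}. Part 1 lets us give each label its own law. Part 2 lets us give every other law with a policy near $a^*$ a continuation so poor that it is dominated by the anchor, even if it has no rider. We first finish the proof of the theorem and then prove Lemma \ref{L4}.

\medskip\noindent\emph{The ledger.} For each $a^*\in A$, apply Lemma \ref{L4} and choose $\varepsilon>0$ such that $-\varepsilon\one$ is interior to $\mathcal B(s^*)$. The set of policies $a$ with $u(a,\theta)\ll u(a^*,\theta)+\varepsilon\one$ for all $\theta$ is an open neighborhood of $a^*$. Finitely many of these neighborhoods cover $A$. Index them by $k$, with label sets $S_k$ and constants $\varepsilon_k$.

Add $kT(\e_1-\e_2)$ to every balance in $S_k$, where $T$ is so large that points from different sets are never Pareto ranked. Let $S$ be the union of the translated sets. Its maximal points are the union of theirs, so no set $\mathcal B(s)$ changes. Write $(a^k,w^k)$ for the $k$th translated anchor.

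For each $s\in S$, fix a target rule $z_s$ so that the vectors $\E z_s-v-w_s$ are distinct and lie in $(0,B)^n$. For each $k$, also fix target rules $z^{k,0},\dots,z^{k,n}$ of the $k$th anchor whose means span a simplex with $v+w^k-\varepsilon_k\one$ in its interior. None of these choices depends on $(\rho,r)$.

Each law $(a,b)$ will receive either a balance $w_s$ or a balance $w^k-\varepsilon_k\one-b$. Hence there is a constant $C$, independent of $(\rho,r)$, that bounds $|z-m(x,\theta)|$ for all $x$, $\theta$ and $z\in K(\theta)$. Let
\[
\Theta^+\equiv\{\theta:\ \mu(K(\theta))>(1-d)C\}.
\]
Since $\mu(K(\theta))>0$ for every $\theta$, we have $\pi(\Theta^+)\to1$ as $d\to1$. On $\Theta^+$ we will use part 2 of Lemma \ref{L2}. Off $\Theta^+$ we use a fixed measurable selection of local solutions, whose value we denote by $Y^\circ(m,K)$.

\medskip\noindent\emph{Ledger laws.} For $s\in S$, let $Y_s(\theta)$ equal $z_s(\theta)$ on $\Theta^+$ and $Y^\circ(m_s(\theta),K(\theta))$ elsewhere. Define
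\[
b_s\equiv\frac{\E Y_s-v}{1+r}-w_s.
\]
As $(\rho,r)\to(0,0)$, this converges to $\E z_s-v-w_s$. So for small $(\rho,r)$, the pairs $x_s\equiv(a_s,b_s)$ are distinct elements of $X$. Set $w(x_s)\equiv w_s$ and $Y(x_s,\cdot)\equiv Y_s$. Then (\ref{PK}) holds at $x_s$.

\medskip\noindent\emph{Other laws.} For any other $x=(a,b)$, let $k$ index the first neighborhood that contains $a$, and set $w(x)\equiv w^k-\varepsilon_k\one-b$. Then $m(x,\theta)$ is below the point of the $k$th anchor, and hence below each $z^{k,l}(\theta)$. Consider the following equation in weights $\xi_0,\dots,\xi_n$ that sum to one:
\[
\sum_{l=0}^n\xi_l\int_{\Theta^+}z^{k,l}\,d\pi+\int_{\Theta\setminus\Theta^+}Y^\circ\big(m(x,\theta),K(\theta)\big)\,d\pi=v+(1+r)(w^k-\varepsilon_k\one).
\]
As $(\rho,r)\to(0,0)$, its coefficients converge, uniformly in $x$, to those of $\sum_l\xi_l\E z^{k,l}=v+w^k-\varepsilon_k\one$. So for small $(\rho,r)$ it has a unique solution $\xi(x)$, which is positive and measurable in $x$.

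Apply (L) to the finitely many functions $z^{k,l}1_{\Theta^+}$. Split $[0,1]$ into consecutive intervals of lengths $\xi_0(x),\dots,\xi_n(x)$. On $\Theta^+$, set $Y(x,\theta)\equiv z^{k,l}(\theta)$ when $\varphi(\theta)$ lies in the $l$th interval. Off $\Theta^+$, use $Y^\circ$. Then (\ref{PK}) holds at $x$.

\medskip\noindent\emph{Incentives.} Every $(x,\theta)$ now has a local solution at $(m(x,\theta),K(\theta))$, with values $Y(x,\theta)$ and $W(x,\theta)$. Represent each $z\in K(\theta)$ by the first ledger law whose point is $z$. By part 1 of Lemma \ref{L2}, enacting that law has value exactly $z$ in $G_\theta$. Let players propose and vote on representatives as in the local solution, where passing means proposing $x$. On any other proposal $x'$, let player $i$ vote yes if and only if $W_i(x',\theta)>W_i(x,\theta)$.

All votes satisfy the equilibrium requirement. It remains to check that proposing such an $x'$ is unprofitable. It is accepted only if $W(x',\theta)\gg W(x,\theta)$. By part 1 of Lemma \ref{L2}, some $z\in K(\theta)$ satisfies $z\ge W(x',\theta)$. The representative of $z$ is then accepted for sure, and gives the proposer at least as much as $x'$ does.

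We therefore have an MPE of each $G_\theta$. Lemma \ref{L1} gives an MPE of the original game with $V-v=\frac{r}{1+r}(Y-v)$, and $Y$ is bounded independently of $(\rho,r)$. This proves Theorem \ref{T1}, given Lemma \ref{L4}.

\begin{proof}[Proof of Lemma \ref{L4}]
Let $R\equiv1+D^2/\iota$, and note that $R>27n^2$. Most balances will lie near the sphere of radius $R$. The anchor's balance will be $t\one$, for a number $t$ that we choose first.

\medskip\noindent\emph{Step 1: Locating the anchor.} Let $\bar g\equiv v-\bar u(a^*)$, so that $0\ll\bar g\le\one$. For $t\in[1,R+1]$, define
\[
m_t(\theta)\equiv u(a^*,\theta)+t\one,\qquad f_\theta(y)\equiv\min_{a\in A_0}|y-u(a,\theta)|.
\]
On $\{y\ge\one\}$, the function $f_\theta$ is strictly increasing in each coordinate. Let $\Sigma\equiv\{\alpha\gg0:\alpha\cdot\one=1\}$. For $\alpha\in\Sigma$, let $\gamma_t(\theta,\alpha)$ be the least $\gamma\ge0$ such that $f_\theta(m_t(\theta)+\gamma\alpha)\ge R$. This function is bounded and continuous in $(t,\theta,\alpha)$. It satisfies $\gamma_1\ge R-2\sqrt n>2n$ and $\gamma_{R+1}=0$.

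Let $\mathcal G_t$ be the set of vectors $\E[\gamma_t(\theta,\alpha(\theta))\alpha(\theta)]$ as $\alpha(\cdot)$ ranges over measurable maps into $\Sigma$. It is convex by (L). We claim that $\bar g$ is interior to $\mathcal G_t$ for some $t$.

Let $\zeta_t$ be the mean of $\gamma_t(\theta,\alpha)\alpha$ when $\alpha$ is uniform on $\Sigma$ and independent of $\theta$. Choose $\kappa\in(0,1/2)$ such that $\bar g-\kappa\zeta_t\gg0$ for all $t$, and let $\alpha_t\in\Sigma$ be proportional to this vector. The continuous function
\[
t\mapsto(1-\kappa)\,\E\gamma_t(\cdot,\alpha_t)-\one\cdot(\bar g-\kappa\zeta_t)
\]
is positive at $1$ and negative at $R+1$. Fix a zero $t$. Then
\begin{equation}\label{mix}
\bar g=\kappa\zeta_t+(1-\kappa)\,\E[\gamma_t(\cdot,\alpha_t)]\,\alpha_t.
\end{equation}
Moreover $\E\gamma_t(\cdot,\alpha_t)>0$, so $f_\theta(m_t(\theta))<R$ with positive probability. In particular,
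\begin{equation}\label{tbound}
(t-1)\sqrt n<R.
\end{equation}

By (\ref{mix}) and convexity, it suffices to show that $\zeta_t$ is interior to $\mathcal G_t$. If it is not, some $\nu\ne0$ satisfies
\[
\nu\cdot\zeta_t\ge\sup_{g\in\mathcal G_t}\nu\cdot g=\E\sup_{\alpha\in\Sigma}\gamma_t(\theta,\alpha)\,\nu\cdot\alpha.
\]
Then $\gamma_t(\theta,\alpha)\,\nu\cdot\alpha$ is constant in $\alpha$ for almost every $\theta$. Take such a $\theta$ with $f_\theta(m_t(\theta))<R$. The points $m_t(\theta)+\gamma_t(\theta,\alpha)\alpha$ lie both in a hyperplane and on finitely many spheres. They therefore lie in a finite union of manifolds of dimension at most $n-2$. But their radial projection from $m_t(\theta)$ covers $\Sigma$, which has dimension $n-1$. This contradiction proves the claim.

\medskip\noindent\emph{Step 2: The labels.} Take a mesh $0<\eta\le\min\{\iota/(4\sqrt n),\,1/(2R\sqrt n)\}$. A \emph{grid vector} is a vector whose coordinates are nonnegative multiples of $\eta$. The set $S$ consists of:
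\begin{itemize}
\item the \emph{ordinary labels} $(a,y)$, where $a\in A_0$ and $y$ is a grid vector with $R-1\le|y|\le R$;
\item two anchors, $(a^*,t\one)$ and $(a^*,t\one+\eta(\e_1-\e_2))$.
\end{itemize}
Every grid vector of norm at most $R$ lies below the balance of an ordinary label.

\medskip\noindent\emph{Step 3: The anchors.} Fix either anchor $s$ and a measurable map $\alpha(\cdot)$ into $\Sigma$. Write $\gamma(\theta)\equiv\gamma_t(\theta,\alpha(\theta))$ and $z^*\equiv m_t+\gamma\alpha$. We show that $s$ has target rules that converge pointwise to $z^*$ as $\eta\to0$.

Fix $\theta$. If $\gamma(\theta)=0$, take any point of $K(\theta)$ above $m_s(\theta)$. If $\gamma(\theta)>0$, then $z^*(\theta)\gg m_t(\theta)$, and $z^*(\theta)=u(a,\theta)+y$ for some $a\in A_0$ and $y\ge0$ with $|y|=R$. Rounding $y$ down to the grid gives an ordinary label, whose point is above $m_s(\theta)$ for small $\eta$. Take any point of $K(\theta)$ above that point.

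In both cases, any limit $\hat z$ of the chosen points satisfies $\hat z\ge z^*(\theta)\ge m_t(\theta)$. If $\hat z$ is a limit of anchors' points, then $\hat z=m_t(\theta)=z^*(\theta)$. Otherwise $f_\theta(\hat z)\le R\le f_\theta(z^*(\theta))$, and strict monotonicity gives $\hat z=z^*(\theta)$. So the target rule that picks the admissible point nearest to $z^*(\theta)$ converges pointwise to $z^*$.

By bounded convergence, $\mathcal B(s)$ contains vectors that converge to $\E z^*-v-t\one=\E[\gamma\alpha]-\bar g$. Apply this to the vertices of a simplex in $\mathcal G_t$ that has $\bar g$ in its interior. Since $\mathcal B(s)$ is convex, $0$ is interior to $\mathcal B(s)$ for both anchors once $\eta$ is small. Fix such an $\eta$. This proves part 2, and also part 1 for the anchors.

\medskip\noindent\emph{Step 4: An admissible rider for each ordinary label.} Let $s=(a,y)$ be ordinary. Take $a'$, $h$ and $g$ from Lemma \ref{L3}, fix $\theta$, and put
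\[
p\equiv m_s(\theta)+g(\theta)=u(a',\theta)+y+h.
\]
Rounding $(y+h)^+$ up to the grid gives a vector of norm at most $R$, so $p$ lies below the point of an ordinary label. We claim that some $z\in K(\theta)$ satisfies
\begin{equation}\label{raise}
p\le z\le p+(3+8n)\one.
\end{equation}

Let $\tau\ge0$ be the largest number such that $p+\tau\one$ lies below an ordinary point. Let $z'=u(a'',\theta)+y'$ be such a point that is maximal among ordinary points. Since $p\ge y$, we have $y'\ge y+(\tau-1)\one$. As $|y|\ge R-1$ and $|y'|\le R$, this forces $\tau\le2$.

Let $\hat y\equiv(p+\tau\one-u(a'',\theta))^+\le y'$. By the maximality of $\tau$, the smallest grid vector strictly above $\hat y$ in every coordinate has norm greater than $R$. Hence $|\hat y|\ge R-\eta\sqrt n$, and
\[
|y'-\hat y|^2\le|y'|^2-|\hat y|^2\le2R\eta\sqrt n\le1.
\]
Since $p\ge0$, it follows that $z'\le\max\{p+\tau\one,u(a'',\theta)\}+\one\le p+3\one$.

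If $z'\in K(\theta)$, take $z=z'$. Otherwise $z'$ lies below an anchor's point $z\in K(\theta)$. With $\bar t\equiv t+2$, we then have $0\le z-z'\le\bar t\one-y'$. By (\ref{tbound}), $R-1\le|y'|\le\bar t\sqrt n\le R+3\sqrt n$. Therefore
\[
\sum_i(\bar t-y_i')\le\frac{n\bar t^{\,2}-|y'|^2}{\bar t}\le2\sqrt n\,(3\sqrt n+1)\le8n.
\]
This proves (\ref{raise}). Choosing the first such $z$ at each $\theta$ gives a target rule. Since $\E p=v+y+\iota\one$, every coordinate of $\E z-v-y$ lies in $[\iota,\iota+3+8n]\subset(0,B)$.

\medskip\noindent\emph{Step 5: Infinitely many riders.} Since $\mathcal B(s)$ is convex, it remains to show that it is not a singleton. With positive probability $g(\theta)\ge\iota\one$, and then $z(\theta)\ge m_s(\theta)+\iota\one$. At each such $\theta$, we find a label whose point is above $m_s(\theta)$ but not below $z(\theta)$.

If $z(\theta)$ is an anchor's point, the other anchor will do. Otherwise $z(\theta)$ is the point of an ordinary label $(a'',y')$. The largest coordinate of $y'$, say $y'_j$, is at least $2$. Lower it by a multiple $c\in[\iota/2,\iota]$ of $\eta$, and raise another coordinate by $\eta$. The squared norm changes by at most $-y'_jc+2c^2\le0$. So the new vector lies below the balance of an ordinary label with policy $a''$, and this label has the required property.

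Hence, on a set of positive probability, $K(\theta)$ has a second point above $m_s(\theta)$. On a subset of positive probability, it differs from $z(\theta)$ in a fixed coordinate with a fixed sign. Switching to it on that subset changes $\E z$.
\end{proof}

\appendix
\section{Proof of Theorem 2: Non-Oligarchic Voting Rules}\label{appA}

Fix $\sigma$, $A_0$ and $\iota$ as in (\ref{slack}). The ledger now records only the veto players' balances. We give the other players a common ranking of balances, so that they block unwanted changes. Their consent to the intended changes comes from an exclusion threat of the kind used by Anesi and Seidmann (2015). We assume $Z\neq\emptyset$ until the last paragraph.

Let $J$ be the number of policies in $A_0$, and set
\[
\eta\equiv\frac{\iota}{4\sqrt n},\qquad H\equiv D+1,\qquad\omega\equiv\frac{\iota^2}{4\sqrt n},\qquad\kappa\equiv\frac{2\iota}{9H^2+1}.
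\]
The radius $R$ is taken large relative to these constants.

\medskip\noindent\emph{Step 1: Accounts and successors.} An \emph{account} is a pair $c=(a,y)$, where $a\in A_0$ and $y\in\R_+^Z$ is a grid vector of mesh $\eta$ with $|y|\le R$. Given functions $a'(\theta)$ and $h(\theta)$, the corresponding \emph{move} leads to $(a',y')$, where $y'=(y+h')^+$ and $h'$ is $h$ rounded up to multiples of $\eta$. We use two moves.

The \emph{outer move} is defined for $|y|>R/2$ and is given by Lemma \ref{L3}. With probability at least $\iota/\sqrt n$ it gives $|y'|\le|y|-\iota/4$. Otherwise it leaves the account unchanged.

The \emph{inner move} is defined for $|y|\le3R/4$ and has $a'=\sigma(\theta)$. By (\ref{slack}), the event $F\equiv\{\sigma\ne a\}$ has probability at least $3\iota$. Set
\[
g\equiv\big(v_Z-\bar u_Z(a)+\iota\one\big)\frac{1_F}{\pi(F)},\qquad h\equiv g+u_Z(a,\theta)-u_Z(\sigma(\theta),\theta).
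\]
Then $|h|\le D$ and $\E h'\le-\iota\one$, and the account is unchanged off $F$.

For both moves we have $|y'-y|\le H$, $0\le g\le D\one$, $\E g=v_Z-\bar u_Z(a)+\iota\one$, and $\E|y'|^2\le|y|^2-\omega|y|+H^2$. For large $R$, both moves lead to accounts.

Apply (L) to the functions $g$ and $|y'|^2$ of all these moves, and let $\varrho(\theta)\equiv R/2+R\varphi(\theta)/4$. Call $(a,y)$ a \emph{candidate} at $\theta$ if $a=\sigma(\theta)$ or $|y|>\varrho(\theta)$. Define the \emph{successor} $(a',y')$ of an account at $\theta$ as follows:
\begin{itemize}
\item If $|y|\le\varrho(\theta)$, use the inner move.
\item If $|y|>\varrho(\theta)$, use the outer move if it leads to a candidate. Otherwise cancel the move and leave the account unchanged.
\end{itemize}
The successor is always a candidate. Cancellation requires $|y|-H\le\varrho(\theta)<|y|$, which has probability at most $4H/R$. A cancellation lowers each coordinate of $g$ by at most $D$, and raises $|y'|^2$ by at most $2RH$. So for large $R$, the vector $p(\theta)\equiv u_Z(a',\theta)+y'$ satisfies
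\begin{equation}\label{drift}
p(\theta)\ge u_Z(a,\theta)+y,\qquad\E p\ge v_Z+y+\tfrac\iota2\one,\qquad\E|y'|^2\le|y|^2-\omega|y|+9H^2.
\end{equation}

\medskip\noindent\emph{Step 2: Levels.} Number the policies in $A_0$ from $1$ to $J$. Give the accounts distinct \emph{levels} $\ell(c)$ as follows:
\begin{itemize}
\item If $|y|\le R/3$, then $\ell(c)$ is within $\kappa\eta^2/3$ of $-\kappa|y|^2$.
\item If $|y|>R/3$, then $\ell(c)$ is within $3J+1$ of $-\kappa|y|^2$. It is also within $1/2$ of an integer that is congruent, modulo $3J$, to three times the number of $a$.
\end{itemize}
Let $w^c\in\R^n$ equal $y$ on $Z$ and $\ell(c)$ in every other coordinate. Let $z^c(\theta)\equiv u(a,\theta)+w^c$. For large $R$, the following three properties hold.

(i) There is $\mu>0$ such that, for all $\theta$ and all candidates $c,c'$ with $\ell(c)>\ell(c')$, we have $z_i^c(\theta)\ge z_i^{c'}(\theta)+\mu$ for every $i\notin Z$. If the policies agree, this holds because the finitely many levels are distinct. If they differ, one of the balances has norm above $R/2$. The levels then differ by at least $2$: by the congruences if the other norm exceeds $R/3$, and because $R$ is large otherwise. Utilities differ by at most $1$.

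(ii) If a candidate differs from its successor, then the successor has a higher level. Indeed, the move must be an outer one, so $\kappa|y|^2$ falls by at least $\kappa\iota R/8>2(3J+1)$.

(iii) Fix an account $c=(a,y)$. For each $\theta$, let $\hat c(\theta)$ be a measurably chosen candidate whose level is at least that of the successor of $c$. Then
\begin{equation}\label{budget}
\E\big[z_i^{\hat c(\theta)}(\theta)\big]-v_i-\ell(c)\ge\iota\quad\text{for all }i\notin Z.
\end{equation}
If $|y|\le R/4$, the level of $\hat c(\theta)$ forces its balance to have norm below $R/2$, so its policy is $\sigma(\theta)$. By (\ref{slack}) and (\ref{drift}), the left side is then at least $3\iota-9\kappa H^2-\kappa=\iota$. If $|y|>R/4$, the left side is at least $-1+\kappa(\omega R/4-9H^2)-2(3J+1)$, which exceeds $\iota$.

\medskip\noindent\emph{Step 3: Targets.} Call a candidate \emph{stable} at $\theta$ if no candidate with a higher level has a weakly higher point in all the coordinates in $Z$. By (ii) and (\ref{drift}), a stable account is its own successor. We let it be its own \emph{target}.

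Now let $c$ be any other account, and write $m_Z\equiv z_Z^c(\theta)$. For $l=0,1,\dots$, let $c_l$ be the candidate with the highest level among those that satisfy
\[
z_Z^{c_l}(\theta)\ge m_Z+d^{\,l}\big(p(\theta)-m_Z\big).
\]
The successor satisfies all these constraints, and they loosen as $l$ grows. So $c_l=c_{l+1}$ for some $l$ no larger than the number of accounts. The \emph{target} $\hat c$ of $c$ is the first such $c_l$. It is stable, its level is at least that of the successor, and $z_Z^{\hat c}(\theta)\ge m_Z$. Because $c_l=c_{l+1}$, we also have:
\begin{equation}\label{lock}
\text{every candidate $c'$ with $\ell(c')>\ell(\hat c)$ has }z_i^{c'}(\theta)<(1-d)m_i+d\,z_i^{\hat c}(\theta)\text{ for some }i\in Z.
\end{equation}
Property (\ref{lock}) holds for a stable account as well, with $\hat c=c$.

\medskip\noindent\emph{Step 4: Laws and strategies.} Let $I\equiv\{0\}\cup(N\setminus Z)$, $\e_0\equiv0$ and $\tau\equiv\min\{\mu/3,\iota/2\}$. Each account $c=(a,y)$ will have one \emph{ledger law} $x^{c,k}$ for each $k\in I$, with policy $a$ and balance $w^c-\tau\e_k$. The law $x^{c,k}$ excludes player $k$.

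In $G_\theta$, the laws of stable accounts are absorbing: everyone passes. At every other law, with target $\hat c$, proposer $j$ randomizes over the laws $x^{\hat c,k}$ with $k\in I\setminus\{j\}$, and the proposal is accepted. He gives each of these laws probability at least $1/(2n+2)$. This defines $Y$ at the ledger laws, and we choose their riders to satisfy (\ref{PK}).

By (\ref{drift}), (\ref{budget}) and the bound on $l$, every coordinate of these riders has a lower limit of at least $\iota/2$ as $(\rho,r)\to(0,0)$. The riders are also bounded above by a constant $B^*$ that does not depend on $(\rho,r)$. By (\ref{drift}), each account differs from its successor, and so is unstable, with positive probability. Varying the proposal probabilities at a ledger law therefore moves its own rider over a continuum, and does not affect the other riders. Choose them so that the ledger laws are distinct.

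Fix $B\ge B^*$ and consider any other law $x=(a,b)$. Give it the target $\hat c=(\sigma(\theta),\hat y)$, where $\hat y$ is $\one+u_Z(a,\theta)-u_Z(\sigma(\theta),\theta)$ rounded up to the grid. Let proposers randomize uniformly. This defines $Y(x,\cdot)$, and we define $w(x)$ by (\ref{PK}). By (\ref{slack}), $w_Z(x)\le\one$, so $m_Z(x,\theta)\le z_Z^{\hat c}(\theta)$.

A candidate with a higher level than $\hat c$ has a balance of norm below $R/3$, and hence has policy $\sigma(\theta)$. By the choice of levels, its balance is not weakly above $\hat y$, so it is lower by at least $\eta$ in some coordinate. Thus $\hat c$ is stable. Since $w$ is bounded independently of $(\rho,r)$, (\ref{lock}) holds at $x$, with $m=m(x,\theta)$, once $d$ is close to $1$.

\medskip\noindent\emph{Step 5: Incentives.} Fix $\theta$ and a law $x$ with target $\hat c$, and write $z\equiv z^{\hat c}(\theta)$. For $d$ close to $1$, uniformly in $(x,\theta)$, the value $W=(1-d)m+dY$ satisfies
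\begin{equation}\label{sandwich}
W(x,\theta)\le z,\qquad W_i(x,\theta)\ge z_i-2\tau\ \text{ for all }i\notin Z.
\end{equation}
This is immediate if $x$ is absorbing. Otherwise it holds because $m_Z\le z_Z=Y_Z$, because $|Y-m|$ is bounded, and because each $i\notin Z$ is excluded with probability bounded away from zero.

Let players vote according to $W$. Indifferent players vote yes only on the proposals prescribed at non-absorbing laws. By (\ref{sandwich}), a prescribed proposal $x^{\hat c,k}$ is supported by $N\setminus\{k\}$, which is winning. It gives its proposer $j$ the value $z_j\ge W_j(x,\theta)$. Now consider any other proposal $x'$, with target $c'$.
\begin{itemize}
\item If $\ell(c')>\ell(\hat c)$, a veto player rejects it, by (\ref{lock}) and (\ref{sandwich}).
\item If $\ell(c')<\ell(\hat c)$, everyone outside $Z$ rejects it, by (i) and (\ref{sandwich}). It fails because $Z$ is not winning.
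\item If $c'=\hat c$, then $W(x',\theta)\le z$. At a non-absorbing $x$, no proposer gains from it. At an absorbing $x=x^{\hat c,k}$, at most player $k$ supports it, so it fails.
\end{itemize}
So we have an MPE of each $G_\theta$, and Lemma \ref{L1} shows that $v$ is attainable.

Finally, suppose $Z=\emptyset$. Let the accounts be the policies in $A_0$, all with level $0$, and let $\tau\equiv\iota/2$. At $\theta$, let $\sigma(\theta)$ be the only candidate and the target of every law. Then (\ref{budget}) follows from (\ref{slack}), and Steps 4 and 5 apply with one change. If an account is almost surely stable, its riders cannot be varied. But they are then $(\bar u(a)-v+r\tau\e_k)/(1+r)$ for $k\in I$, which are already distinct. \qed

\section{Proofs of Propositions 1 and 2}\label{appB}

\begin{proof}[Proof of Proposition \ref{P1}]
Fix an MPE, and let $\beta_1\equiv\beta$ and $\beta_2\equiv-\beta$. Let $\Delta_i(\theta)\equiv U_i(1,\theta)-U_i(0,\theta)$. Let $q(\theta)$ be one minus the sum of the two switching probabilities at $\theta$, so that $V_i(1,\theta)-V_i(0,\theta)=q(\theta)\Delta_i(\theta)$. By (\ref{U}),
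\[
\big(1-dq(\theta)\big)\Delta_i(\theta)=(1-\delta)(\theta+c_i),\qquad\text{where }c_i\equiv\beta_i+\E[q\Delta_i]/r.
\]
So $\Delta_i(\theta)$ has the sign of $\theta+c_i$. Let $I$ be the set of shocks strictly between $-c_1$ and $-c_2$. On $I$ the players disagree, so $q=1$. At almost every other shock they strictly agree, so $q=0$. Hence
\[
c_i=\beta_i+\frac1{1+r}\int_I(\theta+c_i)\,d\pi.
\]

Let $k\equiv(c_1-c_2)/2$ and $c\equiv(c_1+c_2)/2$. Subtracting the two equations gives $\beta=k\big(1-\frac{\pi(I)}{1+r}\big)$. So $k>0$ and $I=\{|\theta+c|<k\}$. Adding them gives $(1+r)c=\int_I(\theta+c)\,d\pi$. Since $\theta+c$ is uniform on an interval centered at $c$, its integrals over $I$ and over the complement of $I$ both weakly have the sign of $c$, and they sum to $c$. Thus $(1+r)|c|\le|c|$, so $c=0$.

If $k<1$, then $\pi(I)=k$ and $\beta=k(1-\frac k{1+r})\le\frac{1+r}4$, contrary to the hypothesis. Hence $\pi(I)=1$, and the policy almost surely never changes.
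\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Part 1 follows from Theorem \ref{T1}. For part 2, define the welfare loss from $x=(a,b)$ at $\theta$ by
\[
\Lambda(x,\theta)\equiv\max_{a'\in A}\sum_ju_j(a',\theta)-\sum_j\big(u_j(a,\theta)-b_j\big).
\]
It is continuous and nonnegative. For almost every $\theta$, it vanishes only at $(\sigma^*(\theta),0)$.

Suppose that along a sequence of Nash equilibria with $r\to0$, the expected discounted loss tends to zero. The discounted occupation measures on the compact space $X\times\Theta$ have marginal $\pi$ on $\Theta$. Any weak limit has zero loss, so it is concentrated on the graph of $(\sigma^*,0)$. Equilibrium payoffs therefore converge to $v^*$.

Choose $\gamma\in(0,\underline v_i-v_i^*)$, and let $O$ be the open set of laws $(a,b)$ with $\bar u_i(a)-b_i>v_i^*+\gamma$. By the support assumption, $(\sigma^*(\theta),0)\in O$ with positive probability. So the function $f(\theta)\equiv\min\{1,\inf_{x\notin O}\Lambda(x,\theta)\}$ has $\E f>0$.

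Let $T\le\infty$ be the first period in which a law in $O$ is enacted, and let $\mathbf E$ denote expectation over play. For any bounded function $\phi$ of the shock, its expected discounted average from period $T$ on, given the history, is $\E\phi+\frac r{1+r}(\phi(\theta_T)-\E\phi)$. Taking $\phi=f$, the expected discounted loss is at least
\[
\mathbf E\Big[(1-\delta)\sum_{t<T}\delta^tf(\theta_t)\Big]\ge\mathbf E[1-\delta^T]\;\E f-r.
\]
Hence $\mathbf E[\delta^T]\to1$. Now let player $i$ follow the equilibrium through period $T$ and reject every proposal afterwards. By the same formula, his payoff is at least $v_i^*+\gamma-o(1)$. This eventually exceeds his equilibrium payoff, a contradiction.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Anesi, V. and J. Duggan (2018). Existence and indeterminacy of Markovian equilibria in dynamic bargaining games. \emph{Theoretical Economics} 13.
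\item Anesi, V. and D. Seidmann (2015). Bargaining in standing committees with an endogenous default. \emph{Review of Economic Studies} 82.
\item Aumann, R. (1965). Integrals of set-valued functions. \emph{Journal of Mathematical Analysis and Applications} 12.
\item Austen-Smith, D., W. Dziuda, B. Harstad and A. Loeper (2019). Gridlock and inefficient policy instruments. \emph{Theoretical Economics} 14.
\item Barlo, M., G. Carmona and H. Sabourian (2009). Repeated games with one-memory. \emph{Journal of Economic Theory} 144.
\item Baron, D. (1996). A dynamic theory of collective goods programs. \emph{American Political Science Review} 90.
\item Bowen, T. R., Y. Chen, H. Eraslan and J. Z\'apal (2017). Efficiency of flexible budgetary institutions. \emph{Journal of Economic Theory} 167.
\item Bowen, T. R. and Z. Zahran (2012). On dynamic compromise. \emph{Games and Economic Behavior} 76.
\item Duggan, J. and T. Kalandrakis (2012). Dynamic legislative policy making. \emph{Journal of Economic Theory} 147.
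\item Dutta, P. (1995). A folk theorem for stochastic games. \emph{Journal of Economic Theory} 66.
\item Dziuda, W. and A. Loeper (2016). Dynamic collective choice with endogenous status quo. \emph{Journal of Political Economy} 124.
\item Epple, D. and M. Riordan (1987). Cooperation and punishment under repeated majority voting. \emph{Public Choice} 55.
\item Fudenberg, D., D. Levine and E. Maskin (1994). The folk theorem with imperfect public information. \emph{Econometrica} 62.
\item H\"orner, J., T. Sugaya, S. Takahashi and N. Vieille (2011). Recursive methods in discounted stochastic games: An algorithm for $\delta\to1$ and a folk theorem. \emph{Econometrica} 79.
\item Kalandrakis, T. (2004). A three-player dynamic majoritarian bargaining game. \emph{Journal of Economic Theory} 116.
\item Kocherlakota, N. (1998). Money is memory. \emph{Journal of Economic Theory} 81.
\item M\"obius, M. (2001). Trading favors. Working paper, Harvard University.
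\item Pei, H. (2025). Commitment, conflict, and status quo in bargaining. arXiv:2503.01053.
\item Riboni, A. and F. Ruge-Murcia (2008). The dynamic (in)efficiency of monetary policy by committee. \emph{Journal of Money, Credit and Banking} 40.
\item Richter, M. (2014). Fully absorbing dynamic compromise. \emph{Journal of Economic Theory} 152.
\item van Damme, E., R. Selten and E. Winter (1990). Alternating bid bargaining with a smallest money unit. \emph{Games and Economic Behavior} 2.
\end{list}

\end{document}
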